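\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\IH}{\mathbb{H}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\bs}{\backslash}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\mero}{\mathrm{mero}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\hs}{\overline{*}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\calP}{\mathcal{P}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}

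\title[Duality for Locally Harmonic Maass Forms]{Duality for Locally Harmonic Maass Forms in Signature $(2,n)$: Intersecting Cycles and Small Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kiefer's duality theorem relates cycle integrals of meromorphic modular forms along real analytic cycles to cycle integrals of locally harmonic Maass forms along special divisors. It assumes that the two cycles are disjoint and that the weight $\kappa$ is larger than $n$. We prove the duality for arbitrary pairs of cycles, with Hadamard finite parts on both sides and no correction term from the intersection. We also extend it to every weight $\kappa\geq 2$, and to $\kappa=1$ if $n\geq3$, by constructing locally harmonic Maass forms in these weights as theta lifts with controlled growth at the cusps. For $\kappa>n\geq 3$ we evaluate both sides explicitly.
\end{abstract}

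\maketitle
\tableofcontents

\section{Introduction}

Cycle integrals of meromorphic modular forms can often be evaluated by exchanging the roles of the cycle and the poles. On a modular curve this turns an integral along a closed geodesic into a CM value of a derivative of a locally harmonic Maass form in the sense of Bringmann, Kane and Kohnen \cite{BKK} and H\"ovel \cite{Hoevel}, see \cite{ABS}, \cite{LS}. In that setting, poles on the geodesic can be handled by a Cauchy principal value. Alfes, Depouilly, Kiefer and Schwagenscheidt \cite{ADKS} obtained such a duality on Hilbert modular surfaces, and Kiefer \cite{Kiefer} extended it to signature $(2,n)$. Both papers require that the weight exceeds $n$, so that the relevant Poincar\'e series converge, and that the cycle avoids the poles. Removing the second assumption is posed as a problem in the outlook of \cite{ADKS}.

In this paper we remove both assumptions. The only positive weight that we leave out is $\kappa=1$ for $n\leq2$. \\

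To state the results, let $L$ be an even lattice of signature $(2,n)$ with quadratic form $q$, let $V=L\otimes\IQ$, and let $\Gamma\subseteq O^+(L)$ be a neat congruence subgroup. A point $Z$ of the hermitian symmetric domain $\IH_n$ is represented by an isotropic vector $\psi(Z)\in V(\IC)$, and we put $\ell_\lambda=(\lambda,\psi(Z))$. Vectors $\mu,\nu\in V$ with $q(\nu)<0<q(\mu)$ determine a real analytic cycle $C_\mu$ and a special divisor $T_\nu$. For $\kappa>n$ one has Oda's cusp form \cite{Oda} and its meromorphic analogue,
$$\omega_\mu^{\cusp}=\sum_{\lambda\in\Gamma\mu}\ell_\lambda^{-\kappa},\qquad\omega_\nu^{\mero}=\sum_{\lambda\in\Gamma\nu}\ell_\lambda^{-\kappa},$$
as well as Kiefer's locally harmonic Maass form $\Omega_\mu^{\cusp}$. The latter is an $(n,n-1)$-form of weight $-\kappa$, singular along $C_\mu$, with $\xi\Omega_\mu^{\cusp}=\omega_\mu^{\cusp}$. The duality of \cite{Kiefer} compares the cycle integral $\delta_{C_\mu}(\omega_\nu^{\mero})$ with the limit as $\varepsilon\to0$ of
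$$\int_{\Gamma_\nu\bs\partial B_\varepsilon(T_\nu)}\ell_\nu^{-\kappa}\,\Omega_\mu^{\cusp},$$
where $B_\varepsilon(T_\nu)$ is a tube around $T_\nu$.

If the cycles meet, the cycle integral runs through poles of order $\kappa$ and the tube runs through the singularities of $\Omega_\mu^{\cusp}$. We remove each polar term inside its own tube, and define $\delta^{\reg}_{C_\mu}$ and $\delta^{\reg}_{T_\nu}$ as the constant terms at $\varepsilon=0$ of the two integrals. For disjoint cycles these are ordinary limits. For $n=2$ the integral over the tube is an iterated improper integral, see Section \ref{sec:two}.

\begin{thm}[see Theorem \ref{thm:duality}]\label{thm:A}
Let $\kappa>n\geq1$. For all $\mu,\nu\in V$ with $q(\nu)<0<q(\mu)$ we have
$$C_{n,\kappa}\,\delta^{\reg}_{C_\mu}(\omega_\nu^{\mero})=\delta^{\reg}_{T_\nu}(\Omega_\mu^{\cusp}),\qquad C_{n,\kappa}=\pi^{\frac n2}\,\frac{\Gamma(\kappa-\frac n2)}{\Gamma(\kappa)}.$$
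\end{thm}

For $n\neq2$ we prove the identity at every small radius $\varepsilon$ and determine its full Laurent expansion, whose non-constant terms are multiples of the volume of the intersection (Theorem \ref{thm:radius}).

For $\kappa\leq n$ the three series no longer converge absolutely, and we describe the objects by their properties instead. A meromorphic modular form $F$ has \emph{polar divisor} $T=\sum c(\nu)T_\nu$ if its polar parts are the functions $c(\lambda)\ell_\lambda^{-\kappa}$. It is \emph{admissible} if it satisfies the growth condition of Definition \ref{def:adm}. Locally harmonic Maass forms with cycle $C_\mu$ are defined by their singularities, their growth and their image under $\xi$ (Definition \ref{def:lh}). For $\kappa>n$ the forms $\omega_\nu^{\mero}$ and $C_{n,\kappa}^{-1}\Omega_\mu^{\cusp}$ are examples. Theorem \ref{thm:A} is thus a special case of our main result.

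\begin{thm}[see Theorems \ref{thm:existence} and \ref{thm:duality}]\label{thm:B}
Let $\kappa\geq2$ and $n\geq1$, or let $\kappa=1$ and $n\geq3$. For every $\mu\in V$ with $q(\mu)>0$ there is a locally harmonic Maass form of weight $-\kappa$ with cycle $C_\mu$. If $\Omega$ is any such form and $F$ is any admissible meromorphic modular form of weight $\kappa$ with polar divisor $T$, then
$$\delta^{\reg}_{C_\mu}(F)=\delta^{\reg}_{T}(\Omega)+\langle F,\xi\Omega\rangle^{\reg}.$$
After subtracting from $F$ a holomorphic modular form that is independent of $\mu$ and $\Omega$, the last term vanishes.
\end{thm}

If $\kappa\geq\frac n2+1$, every $T$ is the polar divisor of an admissible form. In the smaller weights, admissible forms are provided by Borcherds' lift \cite[Theorem 14.3]{Borcherds}, see Theorem \ref{thm:lifts}.

The local part of the proof is the current equation of \cite{Kiefer}. The main work lies at the cusps, where the polar divisors accumulate. There a truncated meromorphic form is in general unbounded, and we have to exploit cancellation in its sum over an isotropic plane. For $n=2$ the resulting estimate is exactly critical, and we need cutoff functions adapted to the two factors of $\IH\times\IH$.

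In the original range of weights we can say more.

\begin{thm}[see Theorems \ref{thm:closed} and \ref{thm:fp}]
Let $\kappa>n\geq3$. Then $\delta^{\reg}_{T_\nu}(\Omega_\mu^{\cusp})$ is the Hadamard finite part of the integral over $\Gamma_\nu\bs T_\nu$ of the pointwise residue of $\ell_\nu^{-\kappa}\Omega_\mu^{\cusp}$. Both sides in Theorem \ref{thm:A} are given by an explicit series of hyperbolic volumes. They vanish if $n$ is even, and they are non-zero if $n$ is odd and $\kappa$ is even.
\end{thm}

\begin{rem}
Our metric, Petersson norm and cycle integral differ from those of \cite{Kiefer} by constant factors, and $C_{n,\kappa}$ is computed here for our normalization. We use geodesic tubes, since they are invariant under $\Gamma_\nu$.
\end{rem}

\subsection{Outlook}

We do not treat $\kappa=1$ for $n\leq2$. For $n=1$ and closed geodesics on $\Gamma_0(N)\bs\IH$ this case is studied in \cite{LS}. For $n=2$ and $\kappa=1$ the decay statement of Lemma \ref{lem:decay} is not available, and we leave this case open.

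\subsection{Outline}

Section \ref{sec:omf} contains the geometry of the cycles and the estimates at the cusps. In Section \ref{sec:lh} we define locally harmonic Maass forms of arbitrary weight, and in Section \ref{sec:theta} we construct them. The duality theorem is proved in Section \ref{sec:duality}, and Section \ref{sec:explicit} gives the explicit formulas for $\kappa>n$.

\section{Orthogonal Modular Forms}\label{sec:omf}

We keep $L$, $V$ and $\Gamma$ as above, with $(\lambda,\lambda)=2q(\lambda)$, and put $X_\Gamma=\Gamma\bs\IH_n$. Throughout the paper, $\kappa$ is an integer with $\kappa\geq2$, or $\kappa=1$ and $n\geq3$.

\subsection{Orthogonal Upper Half Plane}

The domain $\IH_n$ is one component of the set of lines $\IC\psi\subseteq V(\IC)$ with $(\psi,\psi)=0$ and $N:=(\psi,\overline\psi)>0$. A function of weight $\kappa$ is a function of $\psi$ that is homogeneous of degree $-\kappa$, so we may compute with any holomorphic choice $\psi(Z)$. In a tube domain model, $\psi$ is normalized by $(e,\psi)=1$ for an isotropic vector $e$, and $N=4q(\operatorname{Im}Z)$. The pointwise norm of a function $h$ of weight $\kappa$ is $\|h\|=|h|N^{\kappa/2}$.

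Let $Z^+$ be the positive plane spanned by the real and imaginary parts of $\psi(Z)$, and let $Z^-$ be its orthogonal complement. For $\lambda\in V(\IR)$ put
$$u_\lambda=q(\lambda_{Z^+})=|\ell_\lambda|^2/N,\qquad w_\lambda=-q(\lambda_{Z^-})=u_\lambda-q(\lambda),\qquad|\lambda|_Z^2=u_\lambda+w_\lambda.$$
Given $Z_0\in\IH_n$, choose an oriented orthogonal basis $f_1,f_2$ of $Z_0^+$ and an orthogonal basis $b_1,\dots,b_n$ of $Z_0^-$, with $q(f_i)=1$ and $q(b_j)=-1$. Then
$$2\psi=f_1+if_2+\sum_j\zeta_jb_j+\tfrac14(\zeta\cdot\zeta)(f_1-if_2)$$
defines holomorphic coordinates $\zeta\in\IC^n$ centered at $Z_0$. With $z=\frac12(\lambda,f_1+if_2)\in\IC$ and $y_j=\frac12(\lambda,b_j)\in\IR$ we have
\begin{equation}\label{eq:local}
\ell_\lambda=z+y\cdot\zeta+\tfrac14\overline z\,(\zeta\cdot\zeta),\qquad N=1-\tfrac12|\zeta|^2+\tfrac1{16}|\zeta\cdot\zeta|^2.
\end{equation}
In particular $u_\lambda=|z|^2$ and $w_\lambda=|y|^2$ at $Z_0$. We call $(z,y)$ the coordinates of $\lambda$ at $Z_0$.

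We use the invariant metric that equals $\sum|d\zeta_j|^2$ at $Z_0$. Its first derivatives vanish there, since $\zeta\mapsto-\zeta$ is an isometry. We write $dV$ for the Riemannian volume on $\IH_n$ and on its submanifolds, and $\langle h_1,h_2\rangle=\int_{X_\Gamma}h_1\overline{h_2}N^\kappa dV$.

\subsection{Real Analytic and Algebraic Cycles}

For $q(\mu)>0$ the cycle $C_\mu=\{Z\mid\mu\in Z^+\}$ is a hyperbolic $n$-space of curvature $-1$. For $q(\nu)<0$ we have $T_\nu=\{Z\mid\nu\in Z^-\}$. The hyperbolic sines of the distances to these cycles are
$$s_\mu=\sqrt{w_\mu/q(\mu)},\qquad s_\nu=\sqrt{u_\nu/|q(\nu)|}.$$
In normal polar coordinates around $C_\mu$ and $T_\nu$, respectively,
\begin{equation}\label{eq:polar}
dV=s_\mu^{n-1}\,ds_\mu\,d\sigma\,dV_{C_\mu},\qquad dV=s_\nu(1+s_\nu^2)^{\frac n2-1}\,ds_\nu\,d\theta\,dV_{T_\nu},
\end{equation}
where $d\sigma$ is the surface measure of $S^{n-1}$. If $Z_0\in T_\nu$ and $b_n\in\IR\nu$, the normal disc of $T_\nu$ at $Z_0$ is $\zeta_1=\dots=\zeta_{n-1}=0$. On this disc $\ell_\nu$ is a constant multiple of $\zeta_n$. We put $B_\varepsilon(T_\nu)=\{s_\nu<\varepsilon\}$.

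The cycle integral of a $\Gamma$-invariant function $h$ of weight $\kappa$ is
$$\delta_{C_\mu}(h)=q(\mu)^{-\kappa}\int_{\Gamma_\mu\bs C_\mu}h\,\ell_\mu^\kappa\,dV.$$
This is the cycle integral of \cite{Kiefer} up to a constant, because $q(\mu)^{n/2}\ell_\mu^{-n}dZ$ restricts to a constant multiple of $dV$ on $C_\mu$.

For a pair $\mu,\lambda\in V$ with $q(\lambda)<0<q(\mu)$ we set
$$a=a(\mu,\lambda)=\frac{(\mu,\lambda)}{2\sqrt{|q(\mu)q(\lambda)|}},\qquad b=\sqrt{1+a^2}.$$
The space $\{\mu,\lambda\}^\perp$ has signature $(1,n-1)$, and its hyperbolic space is a hyperplane in $C_\mu$. Let $\vol(\mu,\lambda)$ be the volume of this hyperplane modulo $\Gamma_\mu\cap\Gamma_\lambda$. It is finite if $n\neq2$, and equal to $1$ if $n=1$. Let $x$ be the hyperbolic sine of the signed distance to the hyperplane. Taking $f_1=\mu/\sqrt{q(\mu)}$ in \eqref{eq:local}, we find that on $C_\mu$
\begin{equation}\label{eq:pair}
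\frac{\ell_\mu}{q(\mu)\ell_\lambda}=\frac{|q(\mu)q(\lambda)|^{-\frac12}}{a+ibx},\qquad s_\lambda=|a+ibx|,\qquad dV=(1+x^2)^{\frac n2-1}dx\,dV_{\{x=0\}}.
\end{equation}
So $C_\mu$ meets $T_\lambda$ exactly if $a=0$, and then the intersection is the hyperplane.

\subsection{Estimates at the Cusps}

Let $d\leq2$ be the Witt index of $V$. We use reduction theory \cite{Borel} in the following form. The space $X_\Gamma$ is covered by finitely many Siegel sets. On each of them there are functions $t_1\geq t_2\geq1$, with $t_i=1$ for $i>d$, and rational coordinates $\lambda=\sum_{i\leq d}(x_ie_i+x_i'e_i')+\lambda''$ from a Witt decomposition, such that
\begin{equation}\label{eq:siegel}
|\lambda|_Z^2\asymp\sum_{i\leq d}\big(t_i^{-2}x_i^2+t_i^2x_i'^2\big)+|\lambda''|^2
\end{equation}
for a fixed norm on the anisotropic part. Moreover, the image of $dV$ is $\ll t_1^{-n}t_2^{2-n}\prod_{i\leq d}dt_i/t_i$. Hence
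\begin{equation}\label{eq:int}
t_1^\alpha t_2^\beta\ \text{ is integrable if }\ \alpha<n\ \text{ and }\ \alpha+\beta<2n-2.
\end{equation}
The \emph{height} $H(Z)=\max_{0\neq\lambda\in L}|\lambda|_Z^{-1}$ is $\Gamma$-invariant and satisfies $H\asymp t_1$. The function $\log H$ is $1$-Lipschitz. In a cusp of the hyperbolic manifold $\Gamma_\mu\bs C_\mu$, $H$ is comparable to the vertical coordinate of the upper half space. Thus
\begin{equation}\label{eq:intC}
\int_{\Gamma_\mu\bs C_\mu}H^\alpha\,dV<\infty\quad\text{for }\alpha<n-1.
\end{equation}

\begin{lem}\label{lem:sums}
Let $M\subseteq V$ be an even lattice and $c_0>0$. There is a $c_1>0$ such that the following bounds hold uniformly for $v\geq\frac12$ and $Z$ in a Siegel set.
\begin{enumerate}[(i)]
\item $\displaystyle\sum_{0\neq\lambda\in M'}e^{-c_0v|\lambda|_Z^2}\ll\frac{t_1}{\sqrt v}\Big(1+\frac{t_2}{\sqrt v}\Big)e^{-c_1v/t_1^2}$.
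\item Let $\phi(z,y)=\overline z^\kappa\phi_0(|z|,|y|)$ be $C^1$ outside finitely many cylinders $|z|=\mathrm{const}>0$, with $\phi$ and $\nabla\phi$ of size $O(e^{-c_0(|z|^2+|y|^2)})$. Let $c(\lambda)$ depend only on $\lambda+M$ and $q(\lambda)$, with $|c(\lambda)|\leq1$. If $(z,y)$ are the coordinates of $\lambda$ at $Z$, then
$$\sum_{\lambda\in M'}c(\lambda)\,\phi(\sqrt v\,z,\sqrt v\,y)\ll\frac{t_1}{\sqrt v}\,e^{-c_1v/t_1^2}.$$
\end{enumerate}
\end{lem}

\begin{proof}
(i) Every $\lambda\neq0$ has $|\lambda|_Z\gg1/t_1$. We use this for one half of the exponent and \eqref{eq:siegel} for the other half. This bounds the sum by $e^{-2c_1v/t_1^2}(1+t_1/\sqrt v)(1+t_2/\sqrt v)$ for some $c_1>0$, which gives the claim.

(ii) Since $\phi(0)=0$, this follows from (i) unless $d=2$ and $\sqrt v\leq t_2$. In that case we need the bound $t_1/\sqrt v$. Let $I$ be the isotropic plane $\IR e_1+\IR e_2$. The vectors outside $I^\perp$ have $|\lambda|_Z\gg t_2$. They contribute $\ll t_1t_2v^{-1}e^{-c_2vt_2^2}\ll t_1/\sqrt v$, for some $c_2>0$.

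Choose $l\in\IN$ with $\Lambda=\IZ le_1+\IZ le_2\subseteq M$, and consider a coset $\lambda_0+\Lambda\subseteq I^\perp$. The form $q$ is constant on $\lambda_0+I$, so $c$ is constant on the coset. Since $|z|=|y|$ on $I$, the function $z$ is an affine coordinate on $\lambda_0+I$. On this plane $|y|^2=|z|^2-q(\lambda_0)$. Hence $\phi$ is $\overline z^\kappa$ times a radial function of $z$ there, and its integral over the plane is zero.

In the coordinate $\sqrt v\,z$, the cells of $\Lambda$ have area $\asymp v/(t_1t_2)$ and diameter $\ll\sqrt v/t_2\leq1$. The cells that meet a discontinuity have total area $\ll\sqrt v/t_2$. Comparing the sum with the integral, we see that the coset contributes
$$\ll\frac{t_1t_2}{v}\cdot\frac{\sqrt v}{t_2}\,e^{-c_0v|q(\lambda_0)|}.$$
As $I^\perp/I$ is definite, the sum over all cosets is $\ll t_1/\sqrt v$.
\end{proof}

\subsection{Meromorphic Modular Forms}

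Let $c:V\to\IC$ be $\Gamma$-invariant and supported on finitely many orbits of vectors of negative norm. We record it as the formal sum $T=\sum_{\nu\in\Gamma\bs V}c(\nu)T_\nu$.

\begin{defn}\label{def:adm}
A meromorphic modular form $F$ of weight $\kappa$ has \emph{polar divisor} $T$ if, near every point $Z_0$, the function $F-\sum_{\lambda:\,Z_0\in T_\lambda}c(\lambda)\ell_\lambda^{-\kappa}$ is holomorphic. For $\varepsilon>0$ its \emph{truncation} is the locally bounded function
$$F_\varepsilon(Z)=F(Z)-\sum_{\lambda:\ s_\lambda(Z)\leq\varepsilon}c(\lambda)\ell_\lambda^{-\kappa}.$$
For $n\geq3$ we call $F$ \emph{admissible} if $\|F_\varepsilon\|\ll H^\alpha$ for some $\alpha<\frac n2$. For $n\leq2$ we call $F$ admissible if $\|F_\varepsilon\|\ll H$.
\end{defn}

On a Siegel set we have $N^{1/2}\asymp H$ in the tube domain model for $e_1$. So the admissible holomorphic forms are the cusp forms if $\kappa\geq\frac n2$, and all holomorphic modular forms if $\kappa<\frac n2$.

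We need a standard consequence of strong approximation.

\begin{lem}\label{lem:orbit}
Let $n\geq2$ and $\lambda_0\in V$ with $m=q(\lambda_0)\neq0$. If $l\in\IN$ is sufficiently divisible and $M=lL$, then $\lambda_0\in M'$ and $\Gamma\lambda_0=\{\lambda\in\Gamma\lambda_0+M\mid q(\lambda)=m\}$.
\end{lem}

\begin{proof}
Let $G=\mathrm{Spin}(V)$. The stabilizer $G_0=\mathrm{Spin}(\lambda_0^\perp)$ is semisimple and simply connected, and $G_0(\IR)$ has no compact factor. Hence $H^1(\IQ,G_0)\to H^1(\IR,G_0)$ is injective and $G_0(\IQ)$ is dense in $G_0(\mathbb A_f)$, see \cite[Theorems 6.6 and 7.12]{PR}.

Choose a compact open subgroup $U=\prod U_p$ of $G(\mathbb A_f)$ such that $G(\IQ)\cap U$ maps into $\Gamma$. Each $U_p\lambda_0$ is open in the quadric $q=m$. For almost all $p$ it consists of all vectors of norm $m$ in $L\otimes\IZ_p$, by Lang's theorem and Hensel's lemma. So for suitable $l$, every $\lambda\in\lambda_0+M$ of norm $m$ is $g_f\lambda_0$ with $g_f\in U$.

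The real quadric is connected, so $G(\IR)$ is transitive on it. The Hasse principle gives $g\in G(\IQ)$ with $\lambda=g\lambda_0$. By density there is a $g_0\in G_0(\IQ)\cap g^{-1}g_fU$. Then $gg_0\in G(\IQ)\cap U$ maps $\lambda_0$ to $\lambda$.
\end{proof}

Lemmas \ref{lem:orbit} and \ref{lem:sums}(ii) show that $\|F_\varepsilon-F_{\varepsilon'}\|\ll H$. Here, and in similar places below, we multiply a kernel on the quadric $q=m$ by $e^{|z|^2-|y|^2-m}=1$ to make it decay in $y$. For $n=1$ the difference $F_\varepsilon-F_{\varepsilon'}$ has compact support. Thus admissibility does not depend on $\varepsilon$.

\section{Locally Harmonic Maass Forms}\label{sec:lh}

\subsection{The $\xi$-Operator}

We give the $(0,1)$-forms of weight $\kappa$ the invariant hermitian metric for which the $d\overline\zeta_j$ are orthonormal at $Z_0$. For such a form $A$, the $(n,n-1)$-form $\hs A$ of weight $-\kappa$ is defined by $\alpha\wedge\hs A=\langle\alpha,A\rangle\,dV$, and we put $\|\hs A\|=\|A\|$. For an $(n,n-1)$-form $\Omega$ of weight $-\kappa$ we define the function $\xi\Omega$ of weight $\kappa$ by
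$$\db\Omega=\overline{\xi\Omega}\,N^\kappa\,dV.$$
If $A=\sum A_jd\overline\zeta_j$, then $\xi\hs A=\sum\partial A_j/\partial\zeta_j$ at $Z_0$.

For $n=2$ we have $\IH_2\simeq\IH\times\IH$ with coordinates $(Z_1,Z_2)$, and the neat group $\Gamma$ preserves the factors. We then write $\Omega=\Omega^{(1)}+\Omega^{(2)}$, where $\Omega^{(j)}$ does not contain $d\overline Z_j$.

Put
$$P_\lambda=\overline{\ell_\lambda}/N,\qquad p_\lambda=\hs\big(P_\lambda^{\kappa-1}\db P_\lambda\big),\qquad\text{so that}\quad\|p_\lambda\|=u_\lambda^{\frac{\kappa-1}2}w_\lambda^{\frac12}.$$
The next lemma condenses the calculations of \cite[Section 3.2]{Kiefer}.

\begin{lem}\label{lem:xi}
For a smooth real function $W$ we have
$$\xi\big(W(w_\lambda)p_\lambda\big)=\Big(w_\lambda W'(w_\lambda)+\frac n2W(w_\lambda)\Big)P_\lambda^\kappa.$$
If $n=2$, the same formula holds with $2p_\lambda^{(1)}$ or $2p_\lambda^{(2)}$ in place of $p_\lambda$.
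\end{lem}

\begin{proof}
By \eqref{eq:local}, at $\zeta=0$ we have $P_\lambda=\overline z$, $\partial_jP_\lambda=0$, $\db_jP_\lambda=y_j$, $\partial_j\db_jP_\lambda=\overline z/2$ and $\partial_jw_\lambda=\overline zy_j$. So the $j$-th term of $\sum\partial_jA_j$ is $\overline z^\kappa(|y_j|^2W'+\frac12W)$, where $y_j=\partial_j\ell_\lambda$. The same expression results in any unitary linear coordinates. For $n=2$ the product coordinates are $(\zeta_1\pm i\zeta_2)/\sqrt2$, and in these $|\partial_j\ell_\lambda|^2=w_\lambda/2$ for both $j$.
\end{proof}

Let $m=q(\lambda)>0$. By the lemma, the form
$$K_\lambda=-\pi^{-\frac n2}\Gamma(\tfrac n2)\,m^{-\kappa}s_\lambda^{-n}\,p_\lambda$$
satisfies $\xi K_\lambda=0$ outside $C_\lambda$. Near $C_\lambda$ it has size $s_\lambda^{1-n}$, so it is locally integrable. For $\kappa>n$ we also put
\begin{equation}\label{eq:ptilde}
\tilde p_\lambda=-W_m(w_\lambda)p_\lambda,\qquad W_m(w)=w^{-\frac n2}\int_w^\infty\frac{t^{\frac n2-1}\,dt}{(t+m)^\kappa},\qquad\Omega_\mu^{\cusp}=\sum_{\lambda\in\Gamma\mu}\tilde p_\lambda.
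\end{equation}
With $u=w+m$, the integral equals $\frac{u^{n/2-\kappa}}{\kappa-n/2}\,{}_2F_1(1-\frac n2,\kappa-\frac n2;\kappa-\frac n2+1;\frac mu)$, and Lemma \ref{lem:xi} gives $\xi\tilde p_\lambda=\ell_\lambda^{-\kappa}$. So $\Omega_\mu^{\cusp}$ is the series of \cite{Kiefer} in our normalization. Writing the integral as $\int_0^\infty-\int_0^w$ shows that $\tilde p_\lambda-C_{n,\kappa}K_\lambda$ is smooth.

\subsection{Locally Harmonic Maass Forms of Arbitrary Weight}

Kiefer remarks in \cite[Section 4.1]{Kiefer} that locally harmonic Maass forms could be defined by their singularities and their growth. We use the following version.

\begin{defn}\label{def:lh}
A \emph{locally harmonic Maass form} of weight $-\kappa$ \emph{with cycle} $C_\mu$ is a $\Gamma$-invariant $(n,n-1)$-form $\Omega$ of weight $-\kappa$ on $\IH_n\setminus\Gamma C_\mu$ with the following properties.
\begin{enumerate}[(a)]
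\item Near every $Z_0\in\IH_n$, the form $\Omega-\sum_{\lambda\in\Gamma\mu,\,Z_0\in C_\lambda}K_\lambda$ extends smoothly.
\item $\xi\Omega$ is an admissible holomorphic modular form. If $n=2$, this holds for both $\xi\Omega^{(1)}$ and $\xi\Omega^{(2)}$.
\item $H^\alpha\|\Omega\|$ is integrable over $X_\Gamma$, for all $\alpha<\frac n2$ if $n\geq3$, and for some $\alpha\in\IR$ if $n\leq2$.
\end{enumerate}
\end{defn}

The current equation of \cite{CF}, \cite{ADKS}, \cite{Kiefer} holds in this generality.

\begin{lem}\label{lem:current}
Let $\Omega$ be as in Definition \ref{def:lh}, and let $h$ be smooth of weight $\kappa$ with compact support in $X_\Gamma$. Then
$$\int_{X_\Gamma}\db h\wedge\Omega+\langle h,\xi\Omega\rangle=\delta_{C_\mu}(h).$$
If $n=2$, the same holds with $2\Omega^{(1)}$ or $2\Omega^{(2)}$ in place of $\Omega$.
\end{lem}

\begin{proof}
For a smooth form the left hand side vanishes by Stokes' theorem. By a partition of unity it therefore suffices to treat $K_\lambda$ on $\IH_n$. Let $\chi$ be a smooth function that increases from $0$ to $1$ inside a short interval $(0,r)$. Lemma \ref{lem:xi} gives
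$$\xi\big(\chi(s_\lambda)K_\lambda\big)=-\vol(S^{n-1})^{-1}m^{-\kappa}s_\lambda^{1-n}\chi'(s_\lambda)P_\lambda^\kappa.$$
By Stokes' theorem and \eqref{eq:polar},
$$\int_{\IH_n}\db h\wedge\chi(s_\lambda)K_\lambda=\frac{m^{-\kappa}}{\vol(S^{n-1})}\int h\,\ell_\lambda^\kappa\,\chi'(s)\,ds\,d\sigma\,dV_{C_\lambda}.$$
Now let $r\to0$. For the components in the case $n=2$, use the second part of Lemma \ref{lem:xi}.
\end{proof}

\section{Theta Lifts}\label{sec:theta}

The meromorphic lift in this section is due to Borcherds \cite[Theorem 14.3]{Borcherds}. Locally harmonic Maass forms were realized as theta lifts in \cite{Hoevel}, \cite{BKV}, \cite{CF} for $n=1$ and in \cite{ADKS} for $n=2$, and a realization for general $n$ is announced in \cite{Kiefer}. Kernels of the same type appear in \cite{Miyazaki}, where the lifts are singular along special divisors. What we need in addition is the growth of the lifts in all weights. Until Theorem \ref{thm:existence} we assume $n\geq2$.

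\subsection{Input Forms}

Let $k=\kappa+1-\frac n2$ and $M=lL$. Let $\rho_M$ be the Weil representation on $\IC[M'/M]$, with standard basis $\fe_\beta$ and standard bilinear product. It commutes with the action of $\Gamma$. For $\tau\in\IH$ we write $v=\operatorname{Im}\tau$ and $\ee(\tau)=e^{2\pi i\tau}$. We use $\mathsf L=-2iv^2\partial_{\overline\tau}$ and $\mathsf R_j=2i\partial_\tau+j/v$, and $\xi_\tau g=v^{j-2}\overline{\mathsf Lg}$ in weight $j$. For $\lambda_0$ and $M$ as in Lemma \ref{lem:orbit} put
$$\calP_{\lambda_0}=\tfrac12\,\ee(-|q(\lambda_0)|\tau)\sum_{\beta\in(\Gamma\lambda_0+M)/M}\big(\fe_\beta+(-1)^\kappa\fe_{-\beta}\big).$$

\begin{lem}\label{lem:input}
\begin{enumerate}[(i)]
\item Let $q(\mu)>0$. There is a smooth $\Gamma$-invariant form $g$ of weight $2-k$ for $\overline{\rho}_M$ with $g=\calP_\mu+O(v^{\min(0,k-1)})$ as $v\to\infty$, such that $\xi_\tau g$ is a holomorphic modular form, and a cusp form if $k\geq1$.
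\item Let $q(\nu)<0$ and $k\geq2$. There is a $\Gamma$-invariant weakly holomorphic form $f=\calP_\nu+o(1)$ of weight $k$ for $\rho_M$.
\end{enumerate}
\end{lem}

\begin{proof}
As in \cite[Section 3]{BF}, we use Serre duality on the compactified modular curve. It says that a smooth compactly supported form that is orthogonal to all cusp forms is the image under $\xi_\tau$ of a smooth form that is holomorphic near the cusp and bounded there. If it is orthogonal to all holomorphic modular forms, the preimage can be chosen to vanish at the cusp.

(i) Let $\mathcal S$ be the space of cusp forms of weight $k$ if $k\geq1$, and of holomorphic modular forms if $k<1$. Its elements are square integrable. Let $g_1$ be a smooth form of weight $2-k$ that equals $\calP_\mu$ for $v\geq2$. Let $h=\sum_{r\geq0}h_r\ee(r\tau)$ be the orthogonal projection of $\xi_\tau g_1$ to $\mathcal S$. Let $g_2$ be a smooth form of weight $2-k$ that equals
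$$-\sum_{r\geq0}\overline{h_r}\,\ee(-r\tau)\int_v^\infty t^{k-2}e^{-4\pi rt}\,dt$$
for $v\geq2$. Then $\xi_\tau g_2=h$ for $v\geq2$. Since $g_2$ tends to zero at the cusp, Stokes' theorem shows $\xi_\tau g_2\perp\mathcal S$.

Thus $\xi_\tau(g_1+g_2)-h$ has compact support and is orthogonal to $\mathcal S$. It equals $\xi_\tau g_3$, where $g_3$ is bounded at the cusp, and exponentially small there if $k<1$. Take for $g$ the average of $g_1+g_2-g_3$ over the finite image of $\Gamma$ in $O(M'/M)$.

(ii) Let $f_1$ be a smooth form of weight $k$ that equals $\calP_\nu$ for $v\geq2$. Holomorphic modular forms of weight $2-k\leq0$ are constant. They are orthogonal to $\xi_\tau f_1$, because $\calP_\nu$ has no constant term. Now correct $f_1$ and average as before.
\end{proof}

\subsection{The Two Lifts}

Define
\begin{align*}
\Theta(\tau,Z)&=v^{\frac n2}\sum_{\lambda\in M'}P_\lambda^\kappa\,e^{-4\pi vw_\lambda}\ee(q(\lambda)\tau)\,\fe_\lambda,\\
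\Xi(\tau,Z)&=v^{\frac n2+1}\sum_{\lambda\in M'}P_\lambda^{\kappa-1}\db P_\lambda\,e^{-4\pi vw_\lambda}\ee(q(\lambda)\tau)\,\fe_\lambda.
\end{align*}
By \cite[Theorem 4.1]{Borcherds}, the Siegel theta function of a harmonic polynomial of degree $(m^+,m^-)$ on $Z^+\oplus Z^-$ has weights $(1+m^+,\frac n2+m^-)$ for $\rho_M$. Our polynomials are $\overline z^\kappa$ and $\overline z^{\kappa-1}y_j$. So $\Theta$ has weight $k$ and $\Xi$ has weight $k-2$. We have
\begin{equation}\label{eq:kernel}
\db\Theta=\mathsf R_{k-2}\Xi,\qquad\xi\hs\Xi=\mathsf L\Theta.
\end{equation}
Indeed, both sides of the first identity multiply the terms of $\Xi$ by $\kappa/v-4\pi u_\lambda$. By Lemma \ref{lem:xi}, both sides of the second multiply the terms of $\Theta$ by $v(\frac n2-4\pi vw_\lambda)$. For $v\geq\frac12$, Lemma \ref{lem:sums} gives
\begin{equation}\label{eq:thetabound}
\|\Theta\|\ll v^{\frac{n-\kappa}2}\frac{t_1}{\sqrt v}\,e^{-c_1v/t_1^2},\qquad\|\Xi\|\ll v^{\frac{n-\kappa}2+1}\frac{t_1}{\sqrt v}\Big(1+\frac{t_2}{\sqrt v}\Big)e^{-c_1v/t_1^2}.
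\end{equation}

Let $\int^{\reg}$ denote the limit as $R\to\infty$ of the integral over the part $v\leq R$ of the standard fundamental domain, with respect to the hyperbolic measure. Let $f=\sum c_f(r,\beta)\ee(r\tau)\fe_\beta$ be a $\Gamma$-invariant weakly holomorphic form of weight $k$ for $\rho_M$, and let $g$ be as in Lemma \ref{lem:input}(i). We put
$$\Phi(f)=\frac{(4\pi)^\kappa}{\Gamma(\kappa)}\int^{\reg}v^k\,\overline f\cdot\Theta,\qquad\Psi(g)=-2^nq(\mu)^{\frac n2-\kappa}\;\hs\int^{\reg}g\cdot\Xi.$$

\begin{thm}\label{thm:lifts}
\begin{enumerate}[(i)]
\item $\Phi(f)$ is a meromorphic modular form of weight $\kappa$. Its polar divisor is given by $c(\lambda)=\overline{c_f(q(\lambda),\lambda)}$ for $\lambda\in M'$ with $q(\lambda)<0$. It is admissible if $f$ has no constant term or if $\kappa<\frac n2$.
\item $\Psi(g)$ is a locally harmonic Maass form with cycle $C_\mu$.
\end{enumerate}
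\end{thm}

\begin{proof}
Write $Q(s,x)=\Gamma(s)^{-1}\int_x^\infty t^{s-1}e^{-t}dt$. The function $x^{-s}(1-Q(s,x))$ is entire in $x$.

(i) The terms of $f$ with negative exponent, integrated over $v\geq1$, contribute
$$\sum_{q(\lambda)<0}c(\lambda)\,\ell_\lambda^{-\kappa}\,Q(\kappa,4\pi u_\lambda).$$
This series has the asserted singularities, and its truncation is $O(H)$ by Lemma \ref{lem:sums}(ii). The rest of the integral converges absolutely and is smooth in $Z$. By \eqref{eq:thetabound} its norm is
$$\ll\int_{1/2}^\infty v^{\frac\kappa2}\,\frac{t_1}{\sqrt v}\,e^{-c_1v/t_1^2}\,\frac{dv}v\ll t_1^\kappa\log(2t_1).$$
If $f$ has no constant term, the integrand has an additional factor that decays exponentially in $v$, and the bound becomes $O(t_1)$. This gives the growth statements.

By \eqref{eq:kernel} and Stokes' theorem, $\db\Phi(f)$ is a constant times the limit of $R^{k-2}\int_{iR}^{iR+1}\overline f\cdot\Xi\,d\tau$. The terms coming from the negative exponents carry a factor $e^{-4\pi Ru_\lambda}$, and the rest decays by \eqref{eq:thetabound}. So the limit is zero away from the divisors.

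(ii) The term $\calP_\mu$, integrated over $v\geq1$, contributes
$$\sum_{\lambda\in\Gamma\mu}K_\lambda\,Q(\tfrac n2,4\pi w_\lambda),$$
by Lemma \ref{lem:orbit} and $p_{-\lambda}=(-1)^\kappa p_\lambda$. The rest is smooth, so property (a) holds.

To integrate $H^\alpha$ times the norm of this series, we unfold to $\Gamma_\mu\bs\IH_n$ and use \eqref{eq:polar}. The height of a point is at most $1+2s_\mu$ times the height of its projection to $C_\mu$, and the kernel has Gaussian decay in $s_\mu$. By \eqref{eq:intC} the integral is finite for $\alpha<n-1$.

For the smooth part, note that $\frac{n-\kappa}2+\min(0,k-1)=\frac12\min(n-\kappa,\kappa)\leq\frac n4$. By \eqref{eq:thetabound} its norm is therefore
$$\ll\int_{1/2}^\infty v^{\frac n4}\,\frac{t_1}{\sqrt v}\Big(1+\frac{t_2}{\sqrt v}\Big)e^{-c_1v/t_1^2}\,\frac{dv}v\ll\big(t_1^{\frac n2}+t_1t_2\big)\log(2t_1).$$
For $n\geq3$ and $\alpha<\frac n2$, the product with $t_1^\alpha$ is integrable by \eqref{eq:int}. For $n=2$ polynomial growth is enough. This proves (c).

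Finally, we use \eqref{eq:kernel} and integrate by parts in $\tau$. The boundary term tends to zero away from the cycles, as in (i). Since $\mathsf Lg=v^k\overline{\xi_\tau g}$, we find that $\xi\Psi(g)$ is a constant multiple of $\Phi(\xi_\tau g)$. This form is holomorphic and admissible by (i), because $k<1$ means $\kappa<\frac n2$. For $n=2$ each component of $\Psi(g)$ gives half of it, by Lemma \ref{lem:xi}. This proves (b).
\end{proof}

\begin{thm}\label{thm:existence}
Let $n\geq1$.
\begin{enumerate}[(i)]
\item If $\kappa>n$, then $\omega_\nu^{\mero}$ is admissible and $C_{n,\kappa}^{-1}\Omega_\mu^{\cusp}$ is a locally harmonic Maass form with cycle $C_\mu$.
\item Every $C_\mu$ is the cycle of a locally harmonic Maass form of weight $-\kappa$.
\item If $\kappa\geq\frac n2+1$, every $T$ is the polar divisor of an admissible form of weight $\kappa$.
\end{enumerate}
\end{thm}

\begin{proof}
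(i) We use that $\sum|\lambda|_Z^{-\kappa}$, taken over an orbit of vectors of non-zero norm, converges for $\kappa>n$, see \cite{Oda}, \cite{Kiefer}.

If $n=1$, then $\omega_\nu^{\mero}$ and $\omega_\mu^{\cusp}$ are classical Poincar\'e series that vanish at the cusps. Moreover $\|\tilde p_\lambda\|\ll|\lambda|_Z^{-\kappa}$, so that $\|\Omega_\mu^{\cusp}\|\ll H^\kappa$ by \eqref{eq:siegel}.

If $n\geq2$, then $k>2$. In Lemma \ref{lem:input} we can take for $f$ and $g$ the absolutely convergent Poincar\'e series with seeds $\calP_\nu$ and $(1-Q(k-1,4\pi mv))\calP_\mu$, where $m=q(\mu)$, see \cite[Chapter 1]{Bruinier}. The usual unfolding gives
$$\Phi(f)=\frac{(4\pi)^\kappa}{\Gamma(\kappa)}\sum_{\lambda\in\Gamma\nu}P_\lambda^\kappa\int_0^\infty v^{\kappa-1}e^{-4\pi vu_\lambda}\,dv=\omega_\nu^{\mero}.$$
In the same way, $\Psi(g)$ is the sum over $\lambda\in\Gamma\mu$ of $-2^nm^{n/2-\kappa}p_\lambda$ times
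$$\int_0^\infty v^{\frac n2-1}e^{-4\pi vw_\lambda}\big(1-Q(k-1,4\pi mv)\big)\,dv=\frac{\Gamma(\kappa)}{(4\pi)^{\frac n2}\Gamma(k-1)}\int_0^m\frac{t^{k-2}\,dt}{(t+w_\lambda)^\kappa}.$$
The substitution $t\mapsto mw_\lambda/t$ turns the last integral into $m^{\kappa-n/2}W_m(w_\lambda)$. Hence $\Psi(g)=C_{n,\kappa}^{-1}\Omega_\mu^{\cusp}$, and Theorem \ref{thm:lifts} applies.

For $n=1$, (ii) and (iii) follow from (i). For $n\geq2$ they follow from Lemma \ref{lem:input} and Theorem \ref{thm:lifts}.
\end{proof}

\section{The Duality Theorem}\label{sec:duality}

In this section $F$ is an admissible form with polar divisor $T=\sum c(\nu)T_\nu$, and $\Omega$ is a locally harmonic Maass form with cycle $C_\mu$. The numbers $a(\mu,\lambda)$ for $\lambda\in\supp c$ form a discrete subset of $\IR$. We fix $\varepsilon_0\in(0,1)$ smaller than all non-zero $|a(\mu,\lambda)|$. If a function of $\varepsilon$ is a polynomial in $1/\varepsilon$ plus $o(1)$, we write $\CT$ for the constant term of this polynomial.

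\subsection{Regularized Inner Products and Tube Integrals}

\begin{lem}\label{lem:inner}
Let $h$ be an admissible holomorphic form. Then $\langle F,h\rangle^{\reg}:=\langle F_\varepsilon,h\rangle$ converges absolutely and does not depend on $\varepsilon$. If $\kappa>n$, then $\langle\omega_\nu^{\mero},h\rangle^{\reg}=0$.
\end{lem}

\begin{proof}
The sum of the norms of the terms of $F_\varepsilon-F_{\varepsilon'}$ is $O(t_1t_2)$ by Lemma \ref{lem:sums}(i). Both this sum and $\|F_\varepsilon\|$ are integrable against $\|h\|$. This follows from \eqref{eq:int} if $n\geq3$, and from the cuspidality of $h$ if $n\leq2$.

So $\langle F_\varepsilon-F_{\varepsilon'},h\rangle$ unfolds to integrals of $\ell_\nu^{-\kappa}\overline hN^\kappa$ over $\Gamma_\nu\bs\{\varepsilon<s_\nu\leq\varepsilon'\}$. On a normal disc, $N$ and the volume density are radial. The function $\zeta_n^{-\kappa}\overline h$ has mean zero on every circle around the origin. Hence these integrals vanish.

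If $\kappa>n$, then $\|h\|$ is bounded and $s_\nu^{-\kappa}$ is integrable over $\Gamma_\nu\bs\{s_\nu>\varepsilon\}$ by \eqref{eq:polar}. So the same argument applies with $\varepsilon'=\infty$. This recovers the orthogonality to holomorphic cusp forms from \cite{Kiefer}.
\end{proof}

For an $(n,n-1)$-form $\alpha$ of weight $-\kappa$ with compact support in $X_\Gamma$ we put
$$\delta_{T,\varepsilon}(\alpha)=\sum_{\nu\in\Gamma\bs V}c(\nu)\int_{\Gamma_\nu\bs\partial B_\varepsilon(T_\nu)}\ell_\nu^{-\kappa}\alpha.$$

\begin{lem}\label{lem:stokes}
Let $\eta\in C_c^\infty(X_\Gamma)$ and $0<\varepsilon<\varepsilon_0$. Then $\delta_{T,\varepsilon}(\eta\Omega)$ converges absolutely, and
\begin{equation}\label{eq:stokes}
\delta_{C_\mu}(\eta F_\varepsilon)=\delta_{T,\varepsilon}(\eta\Omega)+\langle\eta F_\varepsilon,\xi\Omega\rangle+\int_{X_\Gamma}F_\varepsilon\,\db\eta\wedge\Omega.
\end{equation}
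If $n=2$, the same holds with $2\Omega^{(j)}$ in place of $\Omega$.
\end{lem}

\begin{proof}
Let $\lambda\in\Gamma\mu$ and $\nu\in\supp c$. By \eqref{eq:pair}, $C_\lambda$ meets $\partial B_\varepsilon(T_\nu)$ only if $(\lambda,\nu)=0$. In that case $s_\nu=|x|$ on $C_\lambda$, so the intersection is transversal. Locally we can therefore take $s_\nu$ as one coordinate and cut out $C_\lambda$ by $n$ further coordinates $X\in\IR^n$. Then $K_\lambda=O(|X|^{1-n})$. Hence the tube integral converges absolutely and is continuous in $\varepsilon$. The other three terms of \eqref{eq:stokes} are continuous in $\varepsilon$ by dominated convergence.

Let $\chi$ be smooth with $\chi(0)=0$, $\chi(\varepsilon_0)=1$ and $\chi'\in C_c^\infty(0,\varepsilon_0)$. The function
$$F_\chi=\int\chi'(\varepsilon)F_\varepsilon\,d\varepsilon=F-\sum_\lambda c(\lambda)\big(1-\chi(s_\lambda)\big)\ell_\lambda^{-\kappa}$$
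is smooth, and $\db F_\chi=\sum c(\lambda)\chi'(s_\lambda)\ell_\lambda^{-\kappa}\db s_\lambda$. Since $\db s_\lambda\wedge\Omega=ds_\lambda\wedge\Omega$, unfolding gives
$$\int_{X_\Gamma}\eta\,\db F_\chi\wedge\Omega=\int\chi'(\varepsilon)\,\delta_{T,\varepsilon}(\eta\Omega)\,d\varepsilon.$$
Thus Lemma \ref{lem:current} for $h=\eta F_\chi$ is equation \eqref{eq:stokes} integrated against $\chi'(\varepsilon)$. As $\chi$ is arbitrary, the claim follows by continuity.
\end{proof}

\subsection{The Case $n\neq2$}

Since $X_\Gamma$ is complete, there are functions $\eta_i\in C_c^\infty(X_\Gamma)$ with $0\leq\eta_i\leq1$ and uniformly bounded differentials that are eventually equal to $1$ on every compact set. Put
$$\iota(\mu,T)=\sum_{\lambda\in\Gamma_\mu\bs(\mu^\perp\cap\,\supp c)}c(\lambda)\,|q(\mu)q(\lambda)|^{-\frac\kappa2}\vol(\mu,\lambda).$$
This finite sum is a weighted volume of the intersection of the two cycles in $X_\Gamma$.

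\begin{thm}\label{thm:radius}
Let $n\neq2$ and $0<\varepsilon<\varepsilon_0$. Then $\delta_{C_\mu}(F_\varepsilon)$ converges absolutely. The limit $\delta_{T,\varepsilon}(\Omega):=\lim_i\delta_{T,\varepsilon}(\eta_i\Omega)$ exists and does not depend on the $\eta_i$, and
$$\delta_{C_\mu}(F_\varepsilon)=\delta_{T,\varepsilon}(\Omega)+\langle F,\xi\Omega\rangle^{\reg}.$$
For odd $\kappa$ both sides are independent of $\varepsilon$. For even $\kappa$ they equal a constant plus
$$2(-1)^{\frac\kappa2}\,\iota(\mu,T)\sum_{j\geq0}\binom{\frac n2-1}{j}\frac{\varepsilon^{2j+1-\kappa}}{\kappa-1-2j}.$$
\end{thm}

\begin{proof}
We first check that $\|F_\varepsilon\|$ is integrable over $\Gamma_\mu\bs C_\mu$ and that $\|F_\varepsilon\|\|\Omega\|$ is integrable over $X_\Gamma$. For $n\geq3$ this follows from \eqref{eq:intC} and Definition \ref{def:lh}(c). For $n=1$ the form $F$ is holomorphic near the cusps, with $|F|\ll H^{1-\kappa}$, so it decays exponentially.

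Now take $\eta=\eta_i$ in \eqref{eq:stokes}. By dominated convergence the left hand side tends to $\delta_{C_\mu}(F_\varepsilon)$, the inner product tends to $\langle F,\xi\Omega\rangle^{\reg}$, and the last term tends to zero. This proves the existence of the limit and the identity.

For $\varepsilon<\varepsilon'<\varepsilon_0$, only vectors $\lambda\perp\mu$ contribute to $F_\varepsilon-F_{\varepsilon'}$ on $C_\mu$. By \eqref{eq:pair},
$$\delta_{C_\mu}(F_\varepsilon)-\delta_{C_\mu}(F_{\varepsilon'})=\iota(\mu,T)\int_{\varepsilon<|x|\leq\varepsilon'}(ix)^{-\kappa}(1+x^2)^{\frac n2-1}\,dx.$$
The remaining assertions follow from the binomial series.
\end{proof}

For $n\neq2$ we define $\delta^{\reg}_{C_\mu}(F)=\CT\delta_{C_\mu}(F_\varepsilon)$ and $\delta^{\reg}_T(\Omega)=\CT\delta_{T,\varepsilon}(\Omega)$. Apart from the constant, only odd powers of $\varepsilon$ occur. So we would get the same values from the geodesic radius $\operatorname{arsinh}\varepsilon$.

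\subsection{The Case $n=2$}\label{sec:two}

For $n=2$ the two cycles may meet in an infinite geodesic, and our bounds do not make $\|F_\varepsilon\|\|\Omega\|$ integrable. We first locate the growth of $F$. If $X_\Gamma$ is compact, the following preparations are not needed and we take $\eta_1=\eta_2=1$ below.

Let $e_1\in L$ be primitive isotropic. In the corresponding tube domain $\IH\times\IH$ we have $N=4Y_1Y_2$, where $Y_j=\operatorname{Im}Z_j$. Write $Y_1=te^{\vartheta}$ and $Y_2=te^{-\vartheta}$. Let $\lambda\in\supp c$. If $(\lambda,e_1)\neq0$, then $|\lambda|_Z\gg t$, so $s_\lambda>1$ for large $t$. If $(\lambda,e_1)=0$, then $\ell_\lambda=\lambda_0+\lambda_1Z_1+\lambda_2Z_2$ with $\lambda_1\lambda_2=q(\lambda)$, and
\begin{equation}\label{eq:wall}
s_\lambda\geq\frac{|\operatorname{Im}\ell_\lambda|}{2t\sqrt{|q(\lambda)|}}=|\sinh(\vartheta-\vartheta_\lambda)|,\qquad\vartheta_\lambda=\tfrac12\log|\lambda_2/\lambda_1|.
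\end{equation}
We call $\vartheta_\lambda$ a \emph{wall} and $\{t>t_0,\ |\vartheta-\vartheta_\lambda|<\varepsilon_1\}$ its \emph{sector}. Modulo $\Gamma$ there are only finitely many triples $(e_1,\lambda_1,\lambda_2)$, hence finitely many sectors.

On a sector, all sufficiently short vectors of $L$ are multiples of $e_1$. We can thus choose $\varepsilon_1<\varepsilon_0$ small and $t_0$ large so that distinct sectors are disjoint, even after replacing $(\varepsilon_1,t_0)$ by $(2\varepsilon_1,t_0/2)$. Each end of $\Gamma_\mu\bs C_\mu$ runs into a cusp $e_1\perp\mu$ at a constant value of $\vartheta$. We may assume that this value is either a wall or has distance more than $2\varepsilon_1$ from all walls. By \eqref{eq:wall}, outside a compact subset of $X_\Gamma$ all tubes of radius $\varepsilon<\varepsilon_1$ lie in the sectors.

\begin{lem}\label{lem:decay}
Outside the sectors, $\|F\|$ decays exponentially as $H\to\infty$. On a sector the same holds for $F-\sum c(\lambda)\ell_\lambda^{-\kappa}$, where the sum is over those $\lambda\perp e_1$ that belong to its wall.
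\end{lem}

\begin{proof}
Let $F^*=\sum_{\lambda\perp e_1}c(\lambda)\ell_\lambda^{-\kappa}$. The number of pairs $(\lambda_1,\lambda_2)$ with $\vartheta_\lambda$ in an interval of length one is bounded. For a fixed pair, $\lambda_0$ lies in a translate of a fixed lattice in $\IR$, and $c$ is periodic in $\lambda_0$ with a fixed period by Lemma \ref{lem:orbit}. Since $\kappa\geq2$, it follows from \eqref{eq:wall} that $F^*$ converges absolutely and that its truncation has norm $O(t)$. By the Lipschitz summation formula, the sum over $\lambda_0$ is exponentially small in $|\operatorname{Im}\ell_\lambda|$. So the walls at distance at least $\varepsilon_1$ from $\vartheta$ contribute an amount that is exponentially small in $t$.

It remains to bound $F-F^*$. For large $t$ this function is holomorphic and periodic, so it has a Fourier expansion in the functions $\ee(\beta_1Z_1+\beta_2Z_2)$. In the region $Y_1,Y_2\gg1$ we have $H\asymp t$, so $|F-F^*|\ll t^{1-\kappa}$ by admissibility. Letting one $Y_j$ tend to infinity shows that only indices with $\beta_1,\beta_2>0$ occur. For these, $\beta_1Y_1+\beta_2Y_2\geq2t\sqrt{\beta_1\beta_2}\gg t$. Hence $F-F^*$ decays exponentially on the Siegel sets belonging to $e_1$.
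\end{proof}

By a partition of unity, choose smooth functions $H_1,H_2\asymp H$ on $X_\Gamma$, with $d\log H_j$ bounded, such that on every sector
$$H_1=Y_2e^{\vartheta_\lambda},\qquad H_2=Y_1e^{-\vartheta_\lambda}.$$
Fix a smooth function $\chi$ that is $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and put $\eta_j=\chi(H_j/R)$ for large $R$. On every tube of radius $\varepsilon<\varepsilon_1$, the function $\eta_j$ does not depend on $Z_j$. On the walls $\eta_1=\eta_2=\chi(t/R)$. We define
\begin{equation}\label{eq:def2}
\begin{aligned}
\delta^{\reg}_{C_\mu}(F)&=\lim_{R\to\infty}\CT\delta_{C_\mu}(\eta_jF_\varepsilon),\\
\delta^{\reg}_T(\Omega)&=\lim_{R\to\infty}\CT\delta_{T,\varepsilon}\big(\eta_1\Omega^{(1)}+\eta_2\Omega^{(2)}\big).
\end{aligned}
\end{equation}
The second line just prescribes an order of integration. We first integrate $\ell_\nu^{-\kappa}\Omega^{(j)}$ over circles in the variable $Z_j$, and then integrate over the curve $\Gamma_\nu\bs T_\nu$, truncated by $\chi(t/R)$. For disjoint cycles this is the improper integral over the curve of the sum of the two residues.

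\begin{thm}\label{thm:two}
Let $n=2$. The limits \eqref{eq:def2} exist and do not depend on $j$, $\chi$, $H_1$ and $H_2$. We have
$$\delta^{\reg}_{C_\mu}(F)=\delta^{\reg}_T(\Omega)+\langle F,\xi\Omega\rangle^{\reg}.$$
\end{thm}

\begin{proof}
By \eqref{eq:pair}, $\delta_{C_\mu}(\eta_jF_\varepsilon)$ is a constant plus a finite sum of integrals $\int_{|x|>\varepsilon}x^{-\kappa}\varphi(x)\,dx$ with $\varphi\in C_c^\infty(\IR)$. So its constant term exists.

To let $R\to\infty$, consider an end of $\Gamma_\mu\bs C_\mu$. By Lemma \ref{lem:decay}, on this end $F_\varepsilon$ is an exponentially small function independent of $\varepsilon$, plus the truncated sum belonging to a wall if the end lies on that wall. The vectors in this sum are orthogonal to $\mu$, and they form finitely many orbits under the translations of the end. In the coordinates $(x,t)$ the area element is $dx\,dt/t$. After unfolding, the part of this sum above a fixed height $t'$ therefore contributes a constant times
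$$\int_{|x|>\varepsilon}x^{-\kappa}\,dx\int_{t'}^\infty\chi(t/R)\,\frac{dt}t.$$
This is a multiple of $\varepsilon^{1-\kappa}$ and has no constant term. So the first limit in \eqref{eq:def2} exists and is independent of the choices.

Now apply \eqref{eq:stokes} to $\eta_j$ and $2\Omega^{(j)}$. The form $\db\eta_j\wedge\Omega^{(j)}$ only involves $\partial\eta_j/\partial\overline Z_j$, which vanishes on the sectors. So the last term of \eqref{eq:stokes} does not depend on $\varepsilon<\varepsilon_1$. It tends to zero as $R\to\infty$, by Lemma \ref{lem:decay} and Definition \ref{def:lh}(c).

The term $\langle\eta_jF_\varepsilon,2\xi\Omega^{(j)}\rangle$ does not depend on $\varepsilon$ either. To see this, repeat the proof of Lemma \ref{lem:inner} with the discs in the variable $Z_j$ in place of the normal discs. By \eqref{eq:local}, on such a disc $\ell_\nu$ is again linear and $N$ is radial, while $\eta_j$ is constant. As $R\to\infty$ this term tends to $\langle F,2\xi\Omega^{(j)}\rangle^{\reg}$. We obtain the theorem by taking constant terms, averaging over $j=1,2$ and letting $R\to\infty$.
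\end{proof}

\subsection{The Duality Theorem}

We can now collect the results.

\begin{thm}\label{thm:duality}
Let $\kappa\geq2$ and $n\geq1$, or let $\kappa=1$ and $n\geq3$. Let $F$ be an admissible meromorphic modular form of weight $\kappa$ with polar divisor $T$, and let $\Omega$ be a locally harmonic Maass form of weight $-\kappa$ with cycle $C_\mu$.
\begin{enumerate}[(i)]
\item We have $\delta^{\reg}_{C_\mu}(F)=\delta^{\reg}_T(\Omega)+\langle F,\xi\Omega\rangle^{\reg}$.
\item There is a unique admissible form $\omega_T$ with polar divisor $T$ that is orthogonal to all admissible holomorphic forms. It satisfies $\delta^{\reg}_{C_\mu}(\omega_T)=\delta^{\reg}_T(\Omega)$.
\item If $\kappa>n$, then $C_{n,\kappa}\,\delta^{\reg}_{C_\mu}(\omega_\nu^{\mero})=\delta^{\reg}_{T_\nu}(\Omega_\mu^{\cusp})$ for all $\mu,\nu\in V$ with $q(\nu)<0<q(\mu)$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) is Theorem \ref{thm:radius} together with Theorem \ref{thm:two}. The admissible holomorphic forms are a finite-dimensional space of square integrable forms. Subtracting from $F$ the orthogonal projection of $F_\varepsilon$ to this space gives (ii). If $\kappa>n$, then $\omega_{T_\nu}=\omega_\nu^{\mero}$ by Lemma \ref{lem:inner} and Theorem \ref{thm:existence}(i). Taking $\Omega=C_{n,\kappa}^{-1}\Omega_\mu^{\cusp}$ in (ii) gives (iii).
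\end{proof}

\section{Explicit Formulas}\label{sec:explicit}

In this section $\kappa>n\geq3$. For $\lambda\in\Gamma\nu$ we write $a=a(\mu,\lambda)$ and $b=\sqrt{1+a^2}$.

\subsection{The Value of the Cycle Integrals}

\begin{lem}\label{lem:volumes}
The series $\sum_{\lambda\in\Gamma_\mu\bs\Gamma\nu}\vol(\mu,\lambda)\,b^{-\kappa}$ converges.
\end{lem}

\begin{proof}
On $C_\mu$ we have $|\lambda|_Z^2\asymp b^2(1+x^2)$ by \eqref{eq:pair}. So the series is comparable to the integral of $S(Z)=\sum_{\lambda\in\Gamma\nu}|\lambda|_Z^{-\kappa}$ over $\Gamma_\mu\bs C_\mu$. By \eqref{eq:intC} it suffices to show $S\ll H$ in each cusp of this manifold.

In such a cusp we can write $\lambda=x_1e_1+x_1'e_1'+\lambda''$, where $\lambda''$ lies in a lattice of rank $n$ and $x_1,x_1'$ have bounded denominators. Then $x_1x_1'=q(\nu)-q(\lambda'')$ and $|\lambda|_Z\asymp|x_1|/H+H|x_1'|+|\lambda''|$. We count the vectors with $|\lambda|_Z\leq R$. By the divisor bound there are $O(R^{n+1/2})$ of them with $q(\lambda'')\neq q(\nu)$. There are $O(R^{n-1})$ choices of $\lambda''$ with $q(\lambda'')=q(\nu)$, and each allows $O(RH)$ pairs $(x_1,x_1')$. Since $\kappa\geq n+1$, this gives $S\ll H$.
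\end{proof}

\begin{thm}\label{thm:closed}
With the convention $\sgn(0)^\kappa=\frac12(1+(-1)^\kappa)$ we have
$$\delta^{\reg}_{C_\mu}(\omega_\nu^{\mero})=\frac{2\sin(\frac{\pi n}2)}{|q(\mu)q(\nu)|^{\frac\kappa2}}\sum_{\lambda\in\Gamma_\mu\bs\Gamma\nu}\sgn(a)^\kappa\vol(\mu,\lambda)\int_1^\infty\frac{(t^2-1)^{\frac n2-1}}{(|a|+bt)^\kappa}\,dt.$$
In particular, both sides of Theorem \ref{thm:duality}(iii) vanish if $n$ is even, and they are non-zero if $n$ is odd and $\kappa$ is even.
\end{thm}

\begin{proof}
By Lemma \ref{lem:volumes} we may integrate $(\omega_\nu^{\mero})_\varepsilon$ term by term. By \eqref{eq:pair}, an orbit with $a\neq0$ contributes $|q(\mu)q(\nu)|^{-\kappa/2}\vol(\mu,\lambda)J(a)$, where
$$J(a)=\int_{\IR}(a+ibx)^{-\kappa}(1+x^2)^{\frac n2-1}\,dx=(-1)^\kappa J(-a).$$
For $a>0$ the pole lies in the upper half plane, and we push the path down around the cut $-i[1,\infty)$. At $x=-it$, the argument of $1+x^2$ is $\pi$ on the left bank and $-\pi$ on the right bank. This gives
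$$J(a)=2\sin(\tfrac{\pi n}2)\int_1^\infty(a+bt)^{-\kappa}(t^2-1)^{\frac n2-1}\,dt.$$
For the finitely many orbits with $a=0$ we need the constant term of the integral over $|x|>\varepsilon$. This is the mean of the integrals along the two paths that pass above and below the pole, that is, $\frac12(J(0^+)+J(0^-))$. For even $\kappa$ all terms of the resulting series are positive.
\end{proof}

\subsection{Finite Parts Along the Algebraic Cycle}

For $\lambda\in\Gamma\mu$ and $Z\in T_\nu$, let $I_\varepsilon(\lambda,Z)\,dV_{T_\nu}$ be the integral of $\ell_\nu^{-\kappa}\tilde p_\lambda$ over the circle in $\partial B_\varepsilon(T_\nu)$ above $Z$. If $Z\notin C_\lambda$ and $\varepsilon$ is small, this is the integral of $\zeta_n^{-\kappa}$ against a smooth $1$-form on the normal disc. The Taylor terms of degree less than $\kappa-1$ contribute nothing. So $I_\varepsilon$ is bounded in terms of the first $\kappa-1$ derivatives of $\tilde p_\lambda$, and $I_0=\lim_{\varepsilon\to0}I_\varepsilon$ exists. The sum of the $I_0(\lambda,Z)$ over $\lambda$ is the restriction of $\Omega_\mu^{\cusp}$ to $T_\nu$ in the sense of \cite[Section 5.3]{Kiefer}, taken along the normal discs.

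\begin{thm}\label{thm:fp}
The tube integral $\delta_{T_\nu,\varepsilon}(\Omega_\mu^{\cusp})$ converges absolutely for small $\varepsilon$. There is an odd polynomial $\Pi$ such that, as $r\to0$,
$$\int_{\Gamma_\nu\bs T_\nu}\ \sum_{\substack{\lambda\in\Gamma\mu\\ s_\lambda(Z)>r}}I_0(\lambda,Z)\,dV=\Pi(1/r)+\delta^{\reg}_{T_\nu}(\Omega_\mu^{\cusp})+O(r).$$
\end{thm}

\begin{proof}
By homogeneity we may rescale the vectors by real factors so that $q(\mu)=1=-q(\nu)$. Fix $r<\varepsilon_0$, and let $\varepsilon$ be small compared to $r$.

First consider the terms with $s_\lambda(Z)>r$. For $w$ bounded away from zero we have $W_1^{(j)}(w)\ll w^{-\kappa-j}$. Together with \eqref{eq:local} this gives $I_\varepsilon(\lambda,Z)\ll_r u_\lambda^{-\kappa/2}$, uniformly in $\varepsilon$. On $T_\nu$ we have $u_\lambda=b^2(1+s^2)$. Here $b$ belongs to the pair $(\lambda,\nu)$, and $s$ is the hyperbolic sine of the distance to the real analytic cycle in $T_\nu$ of the projection of $\lambda$ to $\nu^\perp$. By \eqref{eq:polar} in dimension $n-1$ and Lemma \ref{lem:volumes}, the function $\sum_\lambda u_\lambda^{-\kappa/2}$ is integrable over $\Gamma_\nu\bs T_\nu$. So this part of the tube integral converges absolutely, and as $\varepsilon\to0$ it tends to the left hand side of the theorem.

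The terms with $s_\lambda(Z)\leq r$ have $(\lambda,\nu)=0$ and $s_\lambda=s$. They form finitely many $\Gamma_\nu$-orbits. Each orbit contributes a constant multiple of $\int_0^rI_\varepsilon\,s^{n-2}ds$, and this contribution converges absolutely by the transversality in Lemma \ref{lem:stokes}. It remains to show that its constant term in $\varepsilon$ is an odd Laurent polynomial in $r$, up to $O(r)$.

Put $\varrho=\sqrt{1+\varepsilon^2}$. The circle above $Z$ consists of the planes spanned by $\varrho f_1+\varepsilon\nu$ and $f_2$, where $(f_1,f_2)$ runs through the oriented frames of $Z^+$. Write $\frac12(\lambda,f_1+if_2)=x_1+ix_2=\sqrt{1+s^2}\,e^{i\theta}$. At such a plane take $b_n=\varepsilon f_1+\varrho\nu$. Then $\ell_\nu=-\varepsilon$ and $\db s_\nu=\frac\varrho2d\overline\zeta_n$, and $\lambda$ has coordinates $z=\varrho x_1+ix_2$ and $y_n=\varepsilon x_1$. By \eqref{eq:polar},
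$$I_\varepsilon=\frac{(-\varepsilon)^{1-\kappa}\varrho^{n-1}}2\int_0^{2\pi}(\varrho x_1+ix_2)^{\kappa-1}\,\varepsilon x_1\,W_1(s^2+\varepsilon^2x_1^2)\,d\theta.$$
For odd $\kappa$ this vanishes, by the substitution $\theta\mapsto\theta+\pi$.

Let $\kappa$ be even. The smooth form $\tilde p_\lambda-C_{n,\kappa}K_\lambda$ contributes $O(r^{n-1})$ in the limit $\varepsilon\to0$. So we may replace $W_1(w)$ by $w^{-n/2}$. With $\beta=\varepsilon|\cos\theta|(1+\varepsilon^2\cos^2\theta)^{-1/2}$ we are left with
$$\varepsilon^{2-\kappa}\int_0^{2\pi}G(\varepsilon^2,\theta)\cos\theta\int_0^r\frac{(1+s^2)^{\frac\kappa2}s^{n-2}}{(s^2+\beta^2)^{\frac n2}}\,ds\,d\theta,$$
where $G$ is analytic. The factor $(1+s^2)^{\kappa/2}$ is a polynomial in $s^2$, and for $0<\beta<r$ we have
$$\int_0^r\frac{s^{2j+n-2}\,ds}{(s^2+\beta^2)^{\frac n2}}=\gamma_j\,\beta^{2j-1}+\sum_{i\geq0}\binom{-\frac n2}{i}\frac{\beta^{2i}\,r^{2j-2i-1}}{2j-2i-1}$$
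with constants $\gamma_j$. The first summand produces only odd powers of $\varepsilon$; it is integrable in $\theta$ because of the factor $\cos\theta$. The second produces only odd powers of $r$, and only finitely many of them enter the coefficient of $\varepsilon^0$. This proves the theorem.
\end{proof}

\end{document}
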